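\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{(\ref{#1})}
\def\a{\alpha}
\def\om{\omega}
\def\e{\epsilon}
\def\mpl{m_{\rm Pl}}
\def\dh{d_{\rm H}^{\,\rm space}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\bn{{\bf n}}

\begin{document}

\title{Log oscillations and ultraviolet dimension of multi-fractional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We strengthen the bounds on the multi-fractional theory with $q$-derivatives that Calcagni, Kuroyanagi and Tsujikawa drew from the cosmic microwave background (CMB). Invertibility of the momentum map gives sharp limits on every harmonic of the log oscillations. For one harmonic and $N=2,3,4$ self-similar copies, $\sqrt{A^2+B^2}<0.110,\,0.173,\,0.216$, whatever the fractional exponent and the characteristic scale. We then derive a probability bound for the direction-dependent photon delay and apply it to published timing of GRB 090510 and GRB 221009A. If the characteristic length is not below the Planck length, every ultraviolet dimension of space in the range $0<\dh\leq 2.7$ is excluded at the 95\% confidence level. This holds for any profile of the time direction, any orientation of the preferred axes and any source lags that are independent of direction. With arbitrarily many harmonics of arbitrary amplitude, the range $0.84\leq\dh\leq2.7$ is excluded. The bounds on the dimension assume the propagation rule adopted in earlier work on the theory. We also show that primordial spectra cannot constrain these parameters at the allowed values of the characteristic scale.}

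\maketitle

\section{Introduction}

Precision observations of the early universe and of distant transients can test whether the dimension of space changes at short distances. Multi-fractional theories are a convenient setting for such tests, because their geometry is given in closed form \cite{rev1,rev2}. In the theory with $q$-derivatives, space has Hausdorff dimension $\dh=3\a$ in the ultraviolet (UV), that is, below a length $\ell_*=1/E_*$. The measure also carries logarithmic oscillations with amplitudes $A$ and $B$, whose frequency is fixed by $\a$ and by an integer $N$.

Calcagni, Kuroyanagi and Tsujikawa \cite{CKT} fitted this model to \textsc{Planck} data. For $N=2,3,4$, respectively, they reported
\be\label{old}
\dh\lesssim 0.3,\ 1.9,\ 1.7\,,\qquad (A,B)<(0.3,0.4),\ (0.3,0.2),\ (0.4,1.0)\,,
\ee
where the amplitude bounds refer to $\a=1/2$. The latest review \cite{rev2} still lists these limits, with the proviso that the bound on $\a$ needs inflationary scales to reach the UV regime. We know of no later improvement.

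High-energy photons are far more sensitive to $\ell_*$. Order-of-magnitude estimates give $\ell_*<10^{-30}$\,m from gamma-ray bursts (GRBs) and $\ell_*<10^{-49}$\,m from vacuum Cherenkov radiation \cite{qGW,rev1,rev2}. They have not settled the viability of the model, because several ways around them are known. Tuned oscillations can suppress the signal \cite{qGW}. The corrections from time and space have opposite signs, and they can cancel for propagation along a coordinate axis \cite{qGW}. The zero mode of the measure may vanish \cite{CR,rev2}. In addition, the direction dependence of the dispersion relation was replaced in \cite{qGW} by its value along one direction.

Here we keep that dependence and use it. The time direction contributes equally to all lines of sight, so it can cancel the spatial correction only on a small part of the sky. Bounding the area of that part gives a test with just two bursts. This differs from the usual fits of anisotropic Lorentz violation, which need as many sources as coefficients \cite{KK}.

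Our main results concern the model of \cite{CKT}, which has one harmonic. Under the assumptions listed in section \ref{assum}, they are
\be\label{main1}
\boxed{\ \sqrt{A^2+B^2}<0.110,\ 0.173,\ 0.216\quad (N=2,3,4)\quad\text{for all }\a\text{ and }E_*\,,\ }
\ee
\be\label{main2}
\boxed{\ 0<\dh\leq 2.7\ \text{ is excluded at the 95\% CL for }N=2,3,4\text{ and }E_*\leq\mpl\,.\ }
\ee
Each disc \Eq{main1} lies well within the amplitude limits in \Eq{old}, and \Eq{main2} removes the whole range of dimensions that \Eq{old} left open. Both results have extensions to many harmonics. All derivations are analytic and use only published summaries of the data.

Section \ref{setup} defines the model. The amplitudes are bounded in section \ref{amp}. Section \ref{infl} explains why the inflationary spectra are not informative. The bounds on the dimension are derived in section \ref{grb} and discussed in section \ref{disc}.

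\section{Setup}\label{setup}

\subsection{Measure and momentum space}

The theory follows from the ordinary action by replacing each coordinate $x^\mu$ with a fixed profile $q^\mu(x^\mu)$ \cite{frc11}. The three spatial directions share one odd profile, which for $x>0$ reads
\be\label{q}
q(x)=x+\frac{\ell_*}{\a}\left(\frac{x}{\ell_*}\right)^{\a}F\!\left(\ln\frac{x}{\ell_\infty}\right),\qquad
F(u)=\bar F+\sum_{j=1}^{M}\left(A_j\cos j\om u+B_j\sin j\om u\right).
\ee
Here $0<\a<1$, and the period of $F$ is
\be
T=\frac{2\pi}{\om}=\frac{\ln N}{\a}\,,\qquad N=2,3,\dots\,.
\ee
We write $R_j=\sqrt{A_j^2+B_j^2}$ and set $\bar F=1$ except in section \ref{amp}. The model of \cite{CKT} has $M=1$, $A_1=A$ and $B_1=B$. Higher harmonics were studied in \cite{cdim}.

Each momentum component $k$ has a geometric counterpart
\be\label{p}
p(k)=\frac{1}{q(1/k)}=\frac{k}{1+\e(|k|)}\,,\qquad
\e(k)=\frac1\a\left(\frac{k}{E_*}\right)^{1-\a}F\!\left(-\ln k\ell_\infty\right),
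\ee
and the modes of a free field are products of factors $e^{ip(k)q(x)}$. For the energy we write $p^0(E)=E/[1+\e_0(E)]$ and leave the function $\e_0$ unspecified. We use $\hbar=c=1$ and $\mpl=1.221\times10^{19}$\,GeV.

\subsection{Assumptions}\label{assum}

\begin{itemize}
\item[(I)] \emph{Invertibility.} The spatial map $p(k)$ is finite and one-to-one for all $k>0$. The form \Eq{p} is motivated in \cite{CKT} by the existence of an invertible Fourier transform at every scale. That transform cannot be inverted if two values of $k$ label the same mode.
\item[(II)] \emph{Hierarchy.} $\ell_*\geq\ell_\infty=\ell_{\rm Pl}$, that is, $E_*\leq\mpl$. This is the consistency condition of \cite{CKT,qGW}.
\item[(III)] \emph{Propagation.} As in \cite{qGW}, a photon obeys $[p^0(E)]^2=\sum_ip^2(k^i)$ and travels at the group velocity $\partial E/\partial{\bf k}$. We take $\e$ and $\e_0$ to be small at the observed energies and work to first order in them.
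\item[(IV)] \emph{Sources.} The sky positions of the two bursts are independent and uniformly distributed. Their emission properties and the measurement errors are independent of these positions.
\end{itemize}
The amplitude bounds use (I) only. The exclusion \Eq{main2} uses all four assumptions, and its many-harmonic version uses (II)--(IV).

\section{Amplitudes of the log oscillations}\label{amp}

The measure weight is
\be\label{v}
v(x)=q'(x)=1+\left(\frac{x}{\ell_*}\right)^{\a-1}G\!\left(\ln\frac{x}{\ell_\infty}\right),\qquad G:=F+\frac{F'}{\a}\,.
\ee
The function $q$ is continuous, tends to $0$ as $x\to0$ and to $+\infty$ as $x\to\infty$. Hence (I) holds exactly when $q$ is strictly increasing. If $G\geq0$, then $v\geq1$ and this is the case. If $G(u_0)<0$ for some $u_0$, then $v\to-\infty$ along the sequence $x_m=\ell_\infty e^{u_0-mT}$, and $q$ is not increasing. Therefore
\be\label{Gpos}
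\text{(I)}\quad\Longleftrightarrow\quad G(u)\geq0\ \text{ for all }u\,.
\ee
Monotonicity of $q$ has been imposed before on the exterior of black holes \cite{Pan}. Imposing it at all scales gives a condition in which $\ell_*$ no longer appears.

The trigonometric polynomial $G$ has mean $\bar F$, and its $j$th harmonic has amplitude $R_j\sqrt{1+(j\om/\a)^2}$. The ratio $\om/\a=2\pi/\ln N$ does not depend on $\a$. For $M=1$ and $\bar F=1$, condition \Eq{Gpos} is thus equivalent to
\be\label{R1}
\boxed{\ \sqrt{A^2+B^2}\leq \mathcal{R}_N:=\left[1+\left(\frac{2\pi}{\ln N}\right)^2\right]^{-1/2}.\ }
\ee
The values $\mathcal{R}_2\approx0.10965$, $\mathcal{R}_3\approx0.17224$ and $\mathcal{R}_4\approx0.21545$ give \Eq{main1}.

For general $M$ we use the Egerv\'ary--Sz\'asz inequality \cite{ES}. It states that, if $1+\sum_{j=1}^M\rho_j\cos(j\theta+\theta_j)\geq0$ for all $\theta$, then $|\rho_j|\leq2\cos[\pi/(\lfloor M/j\rfloor+2)]$, and that equality can be attained for each $j$. It follows that
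\be\label{Rj}
R_j\leq\frac{2\bar F}{\sqrt{1+(2\pi j/\ln N)^2}}\,\cos\frac{\pi}{\lfloor M/j\rfloor+2}\,.
\ee
These bounds are sharp, since $F\mapsto G$ is a bijection on trigonometric polynomials of degree at most $M$.

The profile can also be bounded pointwise. The periodic solution of $F+F'/\a=G$ is
\be
F(u)=\frac{\a}{1-1/N}\int_0^Tds\,e^{-\a s}\,G(u-s)\,.
\ee
Using $1/N\leq e^{-\a s}\leq1$, $G\geq0$ and $\int_0^TG=\bar F\ln N/\a$, we obtain, for any $M$,
\be\label{harn}
\frac{\ln N}{N-1}\,\bar F\leq F(u)\leq\frac{N\ln N}{N-1}\,\bar F\,.
\ee
Thus $F$ cannot be tuned to vanish at a chosen energy, and $\bar F=0$ forces $F\equiv0$. Neither of these two escapes from the GRB estimates is open to an invertible profile of the form \Eq{q}.

The same bounds hold for an invertible time profile of this form. There, \Eq{Gpos} has a direct meaning for the CMB. The black-body radiance of \cite{CKT} is a positive function times $dp^0/dE$, and $dp^0/dE$ has the sign of the time weight $v$. A time profile that violates \Eq{Gpos}, such as those producing cyclic solutions \cite{frc11}, gives a negative radiance in infinitely many frequency bands. We will not impose invertibility on the time direction below.

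\section{Inflationary observables}\label{infl}

The scalar spectrum of \cite{CKT} is $\cP\propto\tilde k^{\,n}$, with $n=n_{\rm s}-1$ and $\tilde k^2=\sum_ip^2(k^i)$. For $|k^i|=k/\sqrt3$ one has $\tilde k=k/(1+\bar\e F)$, where $\bar\e=(k/k_*)^{1-\a}/\a$ and $k_*=\sqrt3E_*$. To first order in the amplitudes,
\be\label{env}
\cP\propto\left(\frac{k}{1+\bar\e}\right)^{n}\left[1-n\,\frac{\bar\e}{1+\bar\e}\,(F-1)\right].
\ee
The unexpanded spectrum is given in \cite{cdim}. The template fitted in \cite{CKT} has $1+n(F-1)$ in place of the square bracket. Up to the sign of the amplitudes, it is the limit $k\gg k_*$ of the oscillating factor in \Eq{env}. The fit, however, returned $k_*>10^2\,{\rm Mpc}^{-1}$, which is the opposite limit. There the oscillations are damped by the envelope $\bar\e/(1+\bar\e)$.

The damping can be bounded in every direction and for every invertible profile. By \Eq{harn},
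\be
0\leq\e(|k^i|)\leq\e_{\max}:=\frac{N\ln N}{(N-1)\a}\left(\frac{k}{E_*}\right)^{1-\a},
\ee
so that $k/(1+\e_{\max})\leq\tilde k\leq k$ and
\be
\left|\ln\frac{\tilde k^{\,n}}{k^n}\right|\leq|n|\,\e_{\max}\,.
\ee
Take the Lamb-shift limit $E_*>10^{38}\,{\rm Mpc}^{-1}$ quoted in \cite{CKT}, together with $k\leq1\,{\rm Mpc}^{-1}$, $N\leq4$ and $10^{-3}\leq\a\leq0.6$. Then $\e_{\max}<2\times10^{-15}$. The limits \Eq{old} therefore do not follow from the CMB in the allowed range of $E_*$, and better CMB data will not change this. A bound on $\a$ requires another observable.

\section{Observational constraints from gamma-ray bursts}\label{grb}

\subsection{Time delays}

Let ${\bf k}=k\bn$, where $\bn$ is a unit vector with components $n_i$ along the axes of the measure. By (III),
\be
E=k\Big[1+\e_0(k)-\sum_in_i^2\,\e(k|n_i|)\Big]\,.
\ee
The speed of the photon is $1+(k\e_0)'-\sum_in_i^2\gamma(k|n_i|)$, where
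\be
\gamma(k):=(k\e)'=\frac1\a\,{\rm Re}\sum_{j=0}^Mb_j\,(2-\a+ij\om)\left(\frac{k}{E_*}\right)^{1-\a+ij\om},
\ee
with $b_0=1$ and $|b_j|=R_j$ for $j\geq1$. A photon from redshift $z$, observed with energy $E$, is delayed by
\be\label{tau}
\tau(E,\bn)=\tau_0(E)+\int_0^z\frac{dz'}{H(z')}\sum_in_i^2\,\gamma(\zeta E|n_i|)\,.
\ee
The term $\tau_0$ comes from $\e_0$ and is independent of $\bn$. The factor $\zeta$ equals $1+z'$ if $E_*$ is a physical scale \cite{JP}, and $1$ if it is comoving. We only use $\zeta\geq1$, so both cases are covered.

A lag measurement is a real linear functional $\cL$ of the arrival time as a function of $E$. Its result is
\be\label{X}
X=Y+g(\bn)\,,\qquad g(\bn)=\sum_i\psi(n_i^2)\,,\qquad
\psi(s)=s\int_0^z\frac{dz'}{H}\,\cL\big[\gamma(\zeta E\sqrt s)\big]\,,
\ee
where $Y$ collects $\cL\tau_0$, the lag at the source and the measurement error. Define
\be
f(\a)=\tfrac14(1-\a)(2-\a)(3-\a)\,,\qquad
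\Lambda_j=\cL\big[(E/E_*)^{1-\a+ij\om}\big]\,,\qquad D=\int_0^z\frac{dz'}{H}\,.
\ee
The $j$th term of $\psi$ is proportional to $s^{(3-\a+ij\om)/2}$. Differentiating twice,
\be
\psi''(s)=\frac{s^{-(1+\a)/2}}{\a}\int_0^z\frac{dz'}{H}\,\zeta^{1-\a}\,
{\rm Re}\sum_{j=0}^Mb_j\,f(\a-ij\om)\,(\zeta\sqrt s)^{ij\om}\Lambda_j\,.
\ee
For $0<s\leq1$, this implies
\be\label{conv}
\psi''(s)\geq\frac{c}{\sqrt s}\,,\qquad
c:=\frac{D}{\a}\Big[f(\a)\Lambda_0-\sum_{j\geq1}R_j\,|f(\a-ij\om)|\,|\Lambda_j|\Big]\,,
\ee
provided $c>0$. From now on $c$ denotes this constant. The phases of the oscillations have dropped out.

\subsection{Distribution of the delay over the sky}

We show that \Eq{conv} prevents $g$ from staying close to any one value over much of the sky. Let $I$ be an interval of length $W$, and assume $w:=W/c\leq0.03$.

By cubic symmetry it is enough to consider the region $n_1\geq n_2\geq n_3\geq0$, whose area is $\pi/12$. Write
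\be
n_1=\rho\cos\varphi\,,\qquad n_2=\rho\sin\varphi\,,\qquad n_3=h\,,\qquad\rho=\sqrt{1-h^2}\,.
\ee
The area element is $dh\,d\varphi$, with $0\leq h\leq1/\sqrt3$ and $0\leq\varphi\leq\pi/4$. The slices of the region at fixed $h$ and at fixed $\varphi$ are intervals. For $a\geq b$, \Eq{conv} gives $\psi'(a^2)-\psi'(b^2)\geq2c(a-b)$. Hence
\begin{align}
-\partial_\varphi g&=2n_1n_2\big[\psi'(n_1^2)-\psi'(n_2^2)\big]\geq4c\,n_1n_2(n_1-n_2)\geq\frac{c\rho^3}{\sqrt2}\sin4\varphi\,,\label{dphi}\\
-\partial_hg&=2h\big[\cos^2\!\varphi\,\psi'(n_1^2)+\sin^2\!\varphi\,\psi'(n_2^2)-\psi'(h^2)\big]\nonumber\\
&\geq4ch\big[\rho(\cos^3\varphi+\sin^3\varphi)-h\big]\geq2\sqrt2\,c\,h\,(1-\sqrt3h)\,.\label{dh}
\end{align}
In \Eq{dphi} we used $\cos\varphi-\sin\varphi\geq\cos2\varphi/\sqrt2$. In \Eq{dh} we used $\cos^3\varphi+\sin^3\varphi\geq1/\sqrt2$ and bounded the concave function $\rho/\sqrt2-h$ by its chord. Since $g$ is monotonic on each slice, the set $S=\{g\in I\}$ meets each slice in an interval.

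The integral of the parabola in \Eq{dh} over an interval of length $\Delta$ is smallest when the interval touches an end of $[0,1/\sqrt3]$. There it equals $\sqrt2c\Delta^2(1-2\Delta/\sqrt3)$. For $\Delta=\sqrt w\leq\sqrt{0.03}$ this exceeds $cw=W$. So $S$ has length at most $\sqrt w$ on each slice of fixed $\varphi$. The two strips $\varphi<d$ and $\varphi>\pi/4-d$ therefore contain a part of $S$ of area at most $2d\sqrt w$.

Between the strips we use \Eq{dphi}, which bounds the remaining area by
\be
\frac{\sqrt2\,w}{\sin4d}\int_0^{1/\sqrt3}\frac{dh}{\rho^3}=\frac{w}{\sin4d}\,.
\ee
Choose $4d=\sqrt2\,w^{1/4}<0.59$, so that $\sin4d\geq0.942\times4d$. The total area is then at most $1.458\,w^{3/4}$. Dividing by $\pi/12$, we find ${\rm Prob}(g\in I)\leq5.6\,w^{3/4}$ for a uniformly distributed $\bn$.

This estimate does not depend on where $I$ lies. By (IV), we can condition on $Y$ in \Eq{X} and apply it to the shifted interval. For any window $I$ of length $W$,
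\be\label{ball}
\boxed{\ {\rm Prob}(X\in I)\leq5.6\,w^{3/4}\,,\qquad w=W/c\leq0.03\,.\ }
\ee
The time profile, the orientation of the axes and the source lag have all disappeared.

\subsection{Data}\label{data}

We use three measurements. Each was found inside the window given below.

\begin{itemize}
\item[(a)] The highest-energy photon of GRB 090510 ($z\geq0.900$, $E_h\geq28$\,GeV) arrived $0.86$\,s after the first emission at $E_l\approx0.1$\,MeV \cite{Fermi}. Here $\cL\tau=\tau(E_h)-\tau(E_l)$. The window is the first $W_a=2$\,s, which is about the duration of the burst.

\item[(b)] For GRB 221009A ($z=0.151$), LHAASO cross-correlated light curves between $0.2$ and $7$\,TeV \cite{LHAASO}. The lags were fitted by a slope $\eta_1K/\mpl$, where $K=\int_0^z(1+z')\,dz'/H$. The result is $\eta_1=0.06$, with 95\% limits $-0.18$ and $0.20$. We model this estimator as an average $\cL\tau=\langle d\tau/dE\rangle$ over the band, with a non-negative weight whose form is not needed. The window is $|\eta_1|\leq0.20$, so $W_b=0.40K/\mpl$.

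\item[(c)] The main emission of GRB 090510 began at $0.53$, $0.65$ and $0.73$\,s after the trigger in the bands below $1$\,MeV, above $100$\,MeV and above $1$\,GeV, respectively. No lags were found below $1$\,MeV or above $30$\,MeV, and the lag between these two ranges is $0.26$\,s \cite{Fermi}. We take this to mean that the arrival time varies by less than $1$\,s between $10$\,keV and $1$\,GeV. The difference of any two weighted averages over this band then lies in a window of length $W_c=2$\,s.
\end{itemize}

For $H_0=67.36\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_{\rm m}=0.315$, one has $D>3.2\times10^{17}$\,s for GRB 090510 and $K<1.075\,D$ for GRB 221009A. Since $c\propto E_*^{-(1-\a)}$, assumption (II) makes $E_*=\mpl$ the least favourable case, and we set it from now on. We split the range of $\a$ at
\be
\a_2=0.25\,,\qquad\a_3=\a_4=0.28\,.
\ee

\subsection{Large exponents: any number of harmonics}\label{large}

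For $\a\geq\a_N$ the oscillations can be projected out exactly. Given $E$, take the energies $E_l=Ee^{-lT/(M+1)}$ with $l=0,\dots,M$, and define
\be
\langle\tau\rangle_E=\frac{\sum_lE_l^{\a-1}\,\tau(E_l)}{\sum_lE_l^{\a-1}}\,,\qquad
\cL\tau=\langle\tau\rangle_{1\,{\rm GeV}}-\langle\tau\rangle_{10\,{\rm MeV}}\,.
\ee
Since $e^T=N^{1/\a}<142$, all these energies lie in the band of measurement (c). For $1\leq j\leq M$ we have $\sum_le^{-2\pi ijl/(M+1)}=0$, so $\Lambda_j=0$. The zero mode gives
\be
\Lambda_0=\kappa\left[1-10^{-2(1-\a)}\right]\left(\frac{1\,{\rm GeV}}{\mpl}\right)^{1-\a},\qquad
\kappa=\frac{M+1}{\sum_le^{yl/(M+1)}}\geq\frac{y}{e^y-1}\,,
\ee
where $y=(1-\a)\ln N/\a$. The inequality compares a lower Riemann sum with its integral. From \Eq{conv},
\be\label{wc}
w_c\leq\frac{77\,\a\,e^{-43.9\a}}{f(\a)\,\kappa\,[1-10^{-2(1-\a)}]}\,.
\ee

On $[\a_N,0.9]$, the numerator, $f$ and the square bracket all decrease with $\a$, while $y/(e^y-1)$ increases. Bounding each factor at the appropriate endpoint gives three cases.
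\begin{itemize}
\item For $N=2$ and $0.25\leq\a\leq0.35$: $f>0.71$, $\kappa>0.297$ and the bracket exceeds $0.94$, so $w_c<0.0017$.
\item For $N=3,4$ and $0.28\leq\a\leq0.35$: the same holds with $\kappa>0.103$, so $w_c<0.0015$.
\item For $N\leq4$ and $0.35\leq\a\leq0.9$: $f>0.0577$, $\kappa>0.21$ and the bracket exceeds $0.36$, so $w_c<0.0014$.
\end{itemize}
By \Eq{ball}, the probability of outcome (c) is below $0.047$ in each case. Therefore, for any $M$ and any amplitudes, the following ranges are excluded at the 95\% CL:
\be\label{many}
\boxed{\ 0.75\leq\dh\leq2.7\quad(N=2)\,,\qquad0.84\leq\dh\leq2.7\quad(N=3,4)\,.\ }
\ee
Away from the lower edge the exclusion is much stronger. At $\a=1/2$, \Eq{wc} gives $w_c<6\times10^{-8}$ and a probability below $3\times10^{-5}$.

\subsection{Small exponents: one harmonic}\label{small}

For smaller $\a$ the period $T$ becomes too long for this projection to be useful. The amplitude bound \Eq{R1} takes its place. Let $M=1$ and define
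\be
m_l=\sqrt{1+\frac{\om^2}{(l-\a)^2}}\,,\qquad l=1,2,3\,,
\ee
so that $|f(\a-i\om)|=m_1m_2m_3f(\a)$.

For measurement (a),
\be
\Lambda_0=(1-\delta)\left(\frac{E_h}{\mpl}\right)^{1-\a},\qquad|\Lambda_1|\leq(1+\delta)\left(\frac{E_h}{\mpl}\right)^{1-\a},
\ee
where $\delta=(E_l/E_h)^{1-\a}<5\times10^{-4}$ for $\a\leq0.28$. For measurement (b),
\be
\Lambda_0=\frac{1-\a}{\mpl}\left\langle\left(\frac{\mpl}{E}\right)^{\a}\right\rangle\geq\frac{1-\a}{\mpl}\left(\frac{\mpl}{7\,{\rm TeV}}\right)^{\a},\qquad|\Lambda_1|\leq m_1\Lambda_0\,.
\ee
Inserting these in \Eq{conv}, with $R_1\leq\mathcal{R}_N$, we obtain
\begin{align}
w_a&\leq\frac{2.73\,\a\,e^{-40.6\a}}{f(\a)(1-r_a)}\,,&r_a&=\mathcal{R}_N\,m_1m_2m_3+0.001\,,\label{wa}\\
w_b&\leq\frac{0.43\,\a\,e^{-35\a}}{(1-\a)f(\a)(1-r_b)}\,,&r_b&=\mathcal{R}_N\,m_1^2m_2m_3\,,\label{wb}
\end{align}
whenever $r_a<1$ and $r_b<1$, respectively.

The quantities $r_a$ and $r_b$ increase with $\a$, and $f$ decreases. On each interval of table \ref{tab1}, the denominators are thus bounded by their values at the right endpoint. The function $\a e^{-L\a}$ is at most $1/(eL)$ on the first interval, and it is largest at the left endpoint of the other two. By (IV), the probabilities \Eq{ball} for the two bursts multiply.

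\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
range of $\a$ & $f\geq$ & $r_a\leq$ & $r_b\leq$ & $w_a\leq$ & $w_b\leq$ & probability $\leq$\\\hline\hline
$(0,0.10]$ & 1.239 & 0.26 & 0.29 & 0.027 & 0.0058 & 0.044\\
$[0.10,0.18]$ & 1.052 & 0.39 & 0.85 & 0.0074 & 0.011 & 0.027\\
$[0.18,\a_N]$ & 0.842 & 0.75 & --- & 0.0016 & --- & 0.045\\\hline
\end{tabular}
\caption{Bounds from \Eq{ball}, \Eq{wa} and \Eq{wb}, valid for $N=2,3,4$. The last row uses measurement (a) alone.\label{tab1}}
\end{table}

Together with section \ref{large}, the table covers $0<\a\leq0.9$. At every point of the parameter space, the probability of finding the lags inside their windows is below $0.05$. This establishes \Eq{main2}.

\subsection{Special time profiles}

If the time profile is specified, \Eq{conv} also bounds the delay in each direction. We have $\psi(0)=\psi'(0)=0$, so $\psi(s)-\frac43cs^{3/2}$ is non-negative and convex, and vanishes at $s=0$. Such a function is superadditive. Since $\sum_in_i^2=1$,
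\be\label{det}
g(\bn)\geq\frac{4c}{3}\sum_i|n_i|^3\geq\frac{4c}{3\sqrt3}\,,\qquad
\psi(1)-g(\bn)\geq\frac{4c}{3}\Big(1-\sum_i|n_i|^3\Big)\,.
\ee
When time is ordinary, $\cL\tau=g$. Since $w\leq0.027$ in all the cases above, the propagation lag is then more than 28 times the window, in every direction. When time and space have the same profile, $\cL\tau=g-\psi(1)$. The second inequality shows that the cancellation noticed in \cite{qGW} occurs only along the six half-axes.

\section{Discussion}\label{disc}

Table \ref{tab2} compares our bounds with those of \cite{CKT}. The amplitude bound is the exact boundary of the invertible models, so it cannot be improved without further input. It also makes the GRB analysis possible at small $\a$, because it keeps $r_a$ and $r_b$ below one.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & $N=2$ & $N=3$ & $N=4$\\\hline\hline
$(A,B)$ at $\a=1/2$ \cite{CKT} & $<(0.3,0.4)$ & $<(0.3,0.2)$ & $<(0.4,1.0)$\\
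$\sqrt{A^2+B^2}$, any $\a$ (this paper) & $<0.110$ & $<0.173$ & $<0.216$\\\hline
$\dh$, one harmonic \cite{CKT} & $\lesssim0.3$ & $\lesssim1.9$ & $\lesssim1.7$\\
$\dh$, one harmonic (this paper) & none allowed & none allowed & none allowed\\
$\dh$, any harmonics (this paper) & $<0.75$ & $<0.84$ & $<0.84$\\\hline
\end{tabular}
\caption{Bounds on the theory with $q$-derivatives. The last two rows are 95\% CL statements within $0<\dh\leq2.7$ and $E_*\leq\mpl$.\label{tab2}}
\end{table}

The Cherenkov estimate of \cite{rev1} is nominally stronger than our bound on $\ell_*$, but it is listed as avoidable in \cite{rev2}, and we have not relied on it. In this theory the conserved momenta are the $p^\mu$, which obey the ordinary mass-shell condition. A charge in vacuum therefore cannot emit a photon.

Our bounds on the dimension depend on rule (III), which identifies $E$ and ${\bf k}$ with the frequency and wave vector of the observed signal. The rule belongs to the established phenomenology of the theory, and the CMB analysis makes the same identification for ${\bf k}$. It is not a consequence of the field equations, whose solutions are the ordinary ones when written in geometric coordinates. If the rule is rejected, \Eq{main2} and \Eq{many} are lost along with the earlier time-of-flight bounds. The amplitude bounds of section \ref{amp} remain.

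The exclusions are confidence statements. They treat the two bursts as chosen for their brightness and photon energies rather than for their lags, and they use the description of the measurements given in section \ref{data}. A model can still match the data if both bursts happen to lie on the narrow bands of the sky where the lag cancels. Equation \Eq{ball} bounds the probability of that coincidence, and each further burst with $w\leq0.03$ would reduce it.

Some cases remain open. We have not applied the GRB analysis to $N>4$, or to several harmonics with $\a<\a_N$. We have also left out $\a>0.9$, where (II) implies corrections above $10^{-3}$ already at atomic energies. Stochastic measures that are not log-periodic \cite{CR} and the theory with weighted derivatives need a separate analysis.

\end{document}
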